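\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title{\textbf{A Short Proof of the Quantitative Landis Estimate\\
for the One-Dimensional Quarter-Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Gudaimat's lower bound for bounded solutions of
\[
(-\Delta)^{1/4}u+V(x)u=0\qquad\text{in }\R .
\]
Under the normalization $|V|\le1$, $|u|\le C_0$, $\|u\|_{L^2(-1,1)}\ge1$, we obtain
\[
\inf_{|x_0|=R}\|u\|_{L^\infty(x_0-1,x_0+1)}\ge\exp(-300R\log R),
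\qquad R\ge\max\{6,C_0\},
\]
and both $u$ and $V$ may be complex-valued. No extension problem is used. The Taylor remainder of order $N$ of the Riesz kernel $|x-y|^{-1/2}$ is expressed through an average of dilated Cauchy kernels, so Plancherel's theorem gives a Carleman estimate with gain $N^{-1/2}$. The three-lines theorem controls the Taylor polynomial. Taking $N$ proportional to $R$ completes the proof.
\end{abstract}

\section{Introduction}

A quantitative Landis estimate bounds from below the size of a normalized solution of a Schr\"odinger equation on a unit ball at distance $R$ from the origin. For the Laplacian with a bounded potential, Bourgain and Kenig \cite{BK} obtained the bound $\exp(-CR^{4/3}\log R)$, and Meshkov's examples \cite{Meshkov} show that the power $4/3$ is optimal for complex potentials. For real potentials in the plane, Logunov, Malinnikova, Nadirashvili, and Nazarov \cite{LMNN} lowered the power to $1$, up to logarithms.

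This paper concerns the nonlocal equation
\begin{equation}\label{eq:frac-sch}
(-\Delta)^{1/4}u+V(x)u=0\qquad\text{in }\R,
\end{equation}
where $V$ is only bounded and measurable. For such potentials, R\"uland and Wang \cite{RW} treated $(-\Delta)^s$ with $1/4<s<1$; see also Kow \cite{Kow}. Their power $4s/(4s-1)$ blows up as $s\downarrow1/4$. Gudaimat \cite[Theorem~2.1]{G} proved that real solutions of \eqref{eq:frac-sch} with real $V$ nevertheless obey the bound $\exp(-CR\log R)$. That proof, the only one we know of, turns the Caffarelli--Silvestre extension into a Grushin equation with a Robin condition. It then uses Gegenbauer expansions, a boundary-resolvent bound, a bulk Carleman estimate, a chain of three-ball inequalities, and an observability theorem to return to the boundary.

We prove the same estimate directly from the Riesz kernel. After moving $x_0$ to the origin, we write $u$ as a Riesz potential of $-Vu$ and split it into three parts: the contribution of $(-1,1)$, a Taylor polynomial of degree less than $N$, and a remainder. If $u$ is small on $(-1,1)$, the first part is small by the equation, and the second by the three-lines theorem. The remainder is handled by the identity
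\[
(1-\zeta)^{-1/2}-\sum_{k<N}c_k\zeta^k
=\frac{\zeta^N}{\pi}\int_0^1\frac{\sigma^N}{1-\sigma\zeta}\,
\frac{\mathrm d\sigma}{\sqrt{\sigma(1-\sigma)}},
\qquad c_k=4^{-k}\binom{2k}{k}.
\]
Here $\zeta^N$ supplies the Carleman weight, the Cauchy kernel acts boundedly on $L^2$, and integration against $\sigma^N$ gains $N^{-1/2}$. This gain absorbs the potential on a whole interval of length comparable to $N$, so no iteration is needed.

Subtracting a Taylor polynomial from a fundamental solution is a classical device in unique continuation; see Sawyer \cite{Sawyer} and Jerison and Kenig \cite{JK}. Seo \cite{Seo} applied it to fractional Laplacians. The closest argument to ours is Prasad's proof \cite{Prasad} of strong unique continuation in dimensions $n\ge3$, which also separates a solution into a polynomial and Taylor remainders. There the polynomial vanishes, and the Carleman constant, derived from the bounds of Jerison--Kenig and Stein, need only be bounded in $N$. Here the polynomial must be estimated and the constant must decay. Analytic continuation and moment bounds for one-dimensional nonlocal operators were used by Garc\'ia-Ferrero and R\"uland \cite{GFR}. The size of the gain and the choice $N\asymp R$ are the counterparts of the resolvent bound and the absorption threshold in \cite{G}. Our contribution is the derivation of this gain from the Cauchy integral and the resulting short route to the theorem. No result from the papers above is used in the proof.

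\section{Main result and centered reduction}

We write $\widehat\phi(\xi)=\int\phi(x)e^{-ix\xi}\dd x$ and let $P=(-\Delta)^{1/4}$ be the Fourier multiplier $|\xi|^{1/2}$. For a Schwartz function $\phi$, the function $P\phi$ is $O((1+|x|)^{-3/2})$ and hence integrable. As usual, for bounded $u$ and $g$, the equation $Pu=g$ in $\mathcal S'(\R)$ means that $\int uP\phi=\int g\phi$ for every such $\phi$.

\begin{theorem}[Quantitative Landis estimate]\label{thm:landis}
Let $u,V\in L^\infty(\R;\mathbb C)$ satisfy $Pu+Vu=0$ in $\mathcal S'(\R)$, with
\[
\|V\|_{L^\infty(\R)}\le1,\qquad
\|u\|_{L^\infty(\R)}\le C_0,\qquad
\|u\|_{L^2(-1,1)}\ge1 .
\]
Then, for every $R\ge\max\{6,C_0\}$,
\[
\inf_{|x_0|=R}\|u\|_{L^\infty(x_0-1,x_0+1)}\ge\exp(-300R\log R).
\]
\end{theorem}

The theorem follows by translation from one weighted inequality on the set
\[
E=\{x\in\R:|x|>1\}.
\]

\begin{proposition}[Centered weighted estimate]\label{prop:centered}
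Let $v,q\in L^\infty(\R;\mathbb C)$ satisfy $Pv+qv=0$ in $\mathcal S'(\R)$, with $\|q\|_\infty\le1$ and $\|v\|_\infty\le C_0$. Put $\varepsilon=\|v\|_{L^\infty(-1,1)}$. If $L\ge1$ is an integer and $N=16L+1$, then
\begin{equation}\label{eq:centered}
\|x^{-N}v\|_{L^2(E)}\le12\cdot3^N\sqrt{C_0\varepsilon}+C_0L^{-N}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:landis}, assuming Proposition~\ref{prop:centered}]
Let $|x_0|=R$, and take $v=u(x_0+\cdot)$, $q=V(x_0+\cdot)$, and $L=\lceil4R\rceil$. Then $64R\le N\le64R+17$. The interval $(-x_0-1,-x_0+1)$ lies in $\{1<|x|<2R\}$, and $v$ has $L^2$ norm at least one on it. So the left side of \eqref{eq:centered} is at least $(2R)^{-N}$, and
\[
1\le12(6R)^N\sqrt{C_0\varepsilon}+C_02^{-N}.
\]
Since $R\ge\max\{6,C_0\}$, the last term is at most $1/2$, and
\[
\|u\|_{L^\infty(x_0-1,x_0+1)}=\varepsilon
\ge\frac{(6R)^{-2N}}{576\,C_0}\ge R^{-4N-5}\ge R^{-300R}.\qedhere
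\]
\end{proof}

\section{Riesz representation of bounded solutions}

Let $c_k=4^{-k}\binom{2k}{k}$ be the Taylor coefficients of $(1-\zeta)^{-1/2}$. For an integer $N\ge1$, set
\[
K_N(x,y)=|x-y|^{-1/2}-|y|^{-1/2}\sum_{k=0}^{N-1}c_k\Bigl(\frac xy\Bigr)^k .
\]
For fixed $x$, this is $O(|y|^{-N-1/2})$ as $|y|\to\infty$. In particular, $K_1(x,y)=|x-y|^{-1/2}-|y|^{-1/2}$ is integrable in $y$ over $\R$.

\begin{lemma}[Representation formula]\label{lem:riesz}
If $v,f\in L^\infty(\R;\mathbb C)$ and $Pv=\sqrt{2\pi}\,f$ in $\mathcal S'(\R)$, then there is a constant $a_0$ such that
\[
v(x)=a_0+\int_\R K_1(x,y)f(y)\dd y\qquad\text{for almost every }x.
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $\kappa=K_1(x,\cdot)$. The Fourier transform of $|y|^{-1/2}$ is $\sqrt{2\pi}\,|\xi|^{-1/2}$, so $\widehat\kappa(\xi)=\sqrt{2\pi}\,(e^{-ix\xi}-1)|\xi|^{-1/2}$. Thus
\[
\kappa*P\phi=\sqrt{2\pi}\,\bigl(\phi(\cdot-x)-\phi\bigr),\qquad\phi\in C_c^\infty(\R).
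\]
Test the equation with $\phi(\cdot-y)$, multiply by $\kappa(y)$, and integrate in $y$. Since $\kappa,\phi,P\phi\in L^1$, Fubini's theorem gives
\[
\int v(t)\phi(t-x)\dd t-\int v\phi=\int f\,(\kappa*\phi).
\]
Let $\phi$ run through a standard sequence of mollifiers. The right side tends to $\int f\kappa$. If $x$ is a Lebesgue point of $v$, the first integral tends to $v(x)$. Hence $\int v\phi$, which does not depend on $x$, also has a limit. Call it $a_0$.
\end{proof}

\section{A Carleman estimate for the Taylor remainder}

For bounded $f$ and $x\in\R$, define the absolutely convergent integral
\[
T_Nf(x)=\int_EK_N(x,y)f(y)\dd y .
\]

\begin{lemma}[Power-weight Carleman estimate]\label{lem:carleman}
For every $f\in L^\infty(\R;\mathbb C)$ and every integer $N\ge2$,
\begin{equation}\label{eq:carleman}
\|x^{-N}T_Nf\|_{L^2(\R)}
\le2\sqrt{\frac{2\pi}{N-1}}\;\bigl\||y|^{1/2-N}f\bigr\|_{L^2(E)} .
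\end{equation}
\end{lemma}

\begin{proof}
The kernel is real, so the square of each side is additive over the real and imaginary parts of $f$. We may therefore take $f$ real.

Let $\mathrm d\mu=\pi^{-1}(\sigma(1-\sigma))^{-1/2}\dd\sigma$ on $(0,1)$. Euler's beta integral gives $\int\sigma^k\dd\mu=c_k$. Summing a geometric series for $|\zeta|<1$ and continuing analytically, we find, for the principal branch,
\begin{equation}\label{eq:euler}
r_N(\zeta):=(1-\zeta)^{-1/2}-\sum_{k=0}^{N-1}c_k\zeta^k
=\zeta^N\int_0^1\frac{\sigma^N}{1-\sigma\zeta}\dd\mu(\sigma),
\qquad\zeta\in\mathbb C\setminus[1,\infty).
\end{equation}
Put $\omega(y)=1-i\sgn y$. For $z=x+i\eta$ with $\eta>0$, let
\[
F(z)=z^{-N}\int_E\omega(y)|y|^{-1/2}\,r_N(z/y)f(y)\dd y .
\]

We first identify the boundary values of $F$. Fix $x\ne0$ and let $\eta\downarrow0$. Then $(1-z/y)^{-1/2}$ tends to $|1-x/y|^{-1/2}$ if $x/y<1$, and to $i\sgn(y)|1-x/y|^{-1/2}$ if $x/y>1$. Both $\omega(y)$ and $i\sgn(y)\omega(y)$ have real part one. Hence, in both cases,
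\[
\operatorname{Re}\bigl[\omega(y)|y|^{-1/2}r_N(z/y)\bigr]\longrightarrow K_N(x,y).
\]
For $\eta<1$, the quantity $|y|^{-1/2}|r_N(z/y)|$ is at most $|x-y|^{-1/2}+C_{x,N}$ on $E$, and at most $C_{x,N}|y|^{-N-1/2}$ when $|y|\ge2|x|+2$. By dominated convergence,
\begin{equation}\label{eq:boundary}
\operatorname{Re}F(x+i\eta)\longrightarrow x^{-N}T_Nf(x).
\end{equation}

We next bound $F$ on horizontal lines. Let $h(y)=\omega(y)|y|^{-1/2}y^{1-N}f(y)\mathbf 1_E(y)$, which belongs to $L^1\cap L^2$. By \eqref{eq:euler},
\[
F(z)=\int_0^1\sigma^NH(\sigma z)\dd\mu(\sigma),
\qquad H(z)=\int_\R\frac{h(y)}{y-z}\dd y .
\]
Fubini's theorem applies here because $|y-\sigma z|\ge|y|\eta/|z|$. The Fourier transform of $x\mapsto(x+i\eta)^{-1}$ is $-2\pi ie^{-\eta\xi}\mathbf 1_{\xi>0}$, so Plancherel's theorem gives $\|H(\cdot+i\eta)\|_2\le2\pi\|h\|_2$ for every $\eta>0$. Thus $x\mapsto H(\sigma x+i\sigma\eta)$ has $L^2$ norm at most $2\pi\sigma^{-1/2}\|h\|_2$. Minkowski's inequality and $\sigma\le e^{-(1-\sigma)}$ now yield
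\[
\|F(\cdot+i\eta)\|_2
\le2\|h\|_2\int_0^1\frac{\sigma^{N-1}}{\sqrt{1-\sigma}}\dd\sigma
\le2\|h\|_2\int_0^\infty\frac{e^{-(N-1)t}}{\sqrt t}\dd t
=2\sqrt{\frac{\pi}{N-1}}\,\|h\|_2 .
\]
Since $|\omega|=\sqrt2$, estimate \eqref{eq:carleman} follows from \eqref{eq:boundary} and Fatou's lemma.
\end{proof}

\section{Centered propagation of smallness}

In this section $v$, $q$, and $\varepsilon$ are as in Proposition~\ref{prop:centered}, and $f=-qv/\sqrt{2\pi}$. Thus Lemma~\ref{lem:riesz} applies, $\varepsilon\le C_0$, and
\begin{equation}\label{eq:f-bound}
|f|\le|v|/\sqrt{2\pi}\le|v|/2 .
\end{equation}
We use Hadamard's three-lines theorem in the following form. If a function is bounded and continuous on $0\le\operatorname{Im}w\le d$, holomorphic inside, and bounded by $m_0$ on the lower edge and by $m_1$ on the upper edge, then it is bounded by $m_0^{1-\theta}m_1^\theta$ on $\operatorname{Im}w=\theta d$ for $0<\theta<1$.

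\begin{lemma}[Approximation by the Taylor remainder]\label{lem:polynomial}
For every integer $N\ge1$ and almost every $x\in E$,
\[
|v(x)-T_Nf(x)|\le4\cdot3^N\sqrt{C_0\varepsilon}\;|x|^{N-1}.
\]
\end{lemma}

\begin{proof}
We have $\int_{-1}^1|K_1(x,y)|\dd y\le8$ for every $x$, and $|f|\le\varepsilon/2$ on $(-1,1)$. By Lemma~\ref{lem:riesz},
\begin{equation}\label{eq:inner}
|v-a_0-T_1f|\le4\varepsilon\qquad\text{almost everywhere on }\R .
\end{equation}
For $k\ge1$, put $a_k=c_k\int_E|y|^{-1/2}y^{-k}f(y)\dd y$. The definition of $K_N$ gives
\begin{equation}\label{eq:taylor}
a_0+T_1f(x)=\sum_{k=0}^{N-1}a_kx^k+T_Nf(x),\qquad x\in\R .
\end{equation}
Since the $c_k$ are positive,
\[
\sum_{k\ge1}|a_k|\le2\|f\|_\infty\int_1^\infty\bigl((y-1)^{-1/2}-y^{-1/2}\bigr)\dd y
=4\|f\|_\infty\le2C_0 .
\]
So $G(z)=\sum_{k\ge0}a_kz^k$ is holomorphic in the unit disc and continuous on its closure. Termwise integration shows that $G=a_0+T_1f$ on $(-1,1)$. By \eqref{eq:inner} and continuity, $|G|\le5\varepsilon$ on that interval. In particular $|a_0|\le5\varepsilon$, so $|G|\le7C_0$ on the closed disc.

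The function $\tanh$ maps the strip $|\operatorname{Im}w|\le\pi/4$ into the closed disc, and $\R$ onto $(-1,1)$. Apply the three-lines theorem to $G\circ\tanh$ on each half of the strip. As $5\varepsilon\le7C_0$, this gives $|G(\tanh w)|\le\sqrt{35C_0\varepsilon}$ for $|\operatorname{Im}w|\le\pi/8$. If $|z|\le1/3$, then $|\artanh z|\le\frac12\log2<\pi/8$, and so $|G(z)|\le6\sqrt{C_0\varepsilon}$. Cauchy's inequalities give
\[
|a_k|\le6\cdot3^k\sqrt{C_0\varepsilon},\qquad k\ge0.
\]
By \eqref{eq:inner} and \eqref{eq:taylor}, for almost every $x\in E$,
\[
|v(x)-T_Nf(x)|\le4\varepsilon+3(3^N-1)\sqrt{C_0\varepsilon}\,|x|^{N-1}.
\]
The lemma follows because $\varepsilon\le\sqrt{C_0\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:centered}]
Let $A=\|x^{-N}v\|_{L^2(E)}$, which is finite because $v$ is bounded. We combine Lemmas~\ref{lem:carleman} and~\ref{lem:polynomial} with \eqref{eq:f-bound}. Since $\|x^{-1}\|_{L^2(E)}=\sqrt2$ and $N-1=16L$, we get
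\[
A\le6\cdot3^N\sqrt{C_0\varepsilon}+\frac1{2\sqrt L}\bigl\||y|^{1/2-N}v\bigr\|_{L^2(E)} .
\]
Splitting $E$ at $|y|=L$ gives
\[
\bigl\||y|^{1/2-N}v\bigr\|_{L^2(E)}
\le\sqrt L\,A+C_0\Bigl(2\int_L^\infty y^{1-2N}\dd y\Bigr)^{1/2}
=\sqrt L\,\Bigl(A+\tfrac14C_0L^{-N}\Bigr).
\]
Therefore $A\le6\cdot3^N\sqrt{C_0\varepsilon}+\frac12A+\frac18C_0L^{-N}$, which implies \eqref{eq:centered}. This also completes the proof of Theorem~\ref{thm:landis}.
\end{proof}

\begin{remark}[Other orders]
The same proof applies to $(-\Delta)^s$ on $\R$ for $0<s<1/2$, with constants depending on $s$. Put $\beta=1-2s$, replace $|x-y|^{-1/2}$ and $(1-\zeta)^{-1/2}$ by $|x-y|^{-\beta}$ and $(1-\zeta)^{-\beta}$, and take
\[
\mathrm d\mu=\frac{\sin\pi\beta}{\pi}\,\sigma^{\beta-1}(1-\sigma)^{-\beta}\dd\sigma,
\qquad
\omega(y)=1-i\tan(\pi\beta/2)\sgn y .
\]
The moments of $\mu$ are again the Taylor coefficients, and both $\omega(y)$ and $e^{i\pi\beta\sgn y}\omega(y)$ have real part one. The right side of \eqref{eq:carleman} becomes $C_sN^{-2s}\||y|^{2s-N}f\|_{L^2(E)}$. The potential is absorbed when $N$ is a large multiple of $L$, so the rate is again $R\log R$.
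\end{remark}

\section{Conclusion}

On the line, the Landis estimate for the quarter-Laplacian rests on the $L^2$ bound for the Cauchy integral and the three-lines theorem. The first absorbs a bounded potential up to distance $R$ with a weight $|x|^{-N}$ of degree $N\asymp R$. The second controls the polynomial created by nonlocality. The ratio of the weights at distances $1$ and $R$ then accounts for the bound $\exp(-CR\log R)$.

\end{document}
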